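\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\val}{\mathrm{val}}
\newcommand{\lex}{\mathrm{lex}}

\title[Existence and uniqueness of alternate bases]{A short proof of the existence and uniqueness of alternate bases with prescribed expansions of 1}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An alternate base is a periodic sequence of real numbers that takes the place of the single base of a R\'enyi numeration system. Charlier, Kreczman, Mas\'akov\'a and Pelantov\'a proved that words obeying the Parry conditions are the expansions of $1$ in some alternate base, and that this base is unique in two special cases. \v{S}\v{t}ov\'{\i}\v{c}ek and Pelantov\'a then proved uniqueness in general. We derive the complete statement directly from the definitions. The base is found by minimizing the product of its elements, and two bases are compared at a point where the quotient of their partial products is largest. The proof uses no matrices, derivatives or fixed point theorems.
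\end{abstract}

\maketitle

\section{Introduction}

In the numeration systems of R\'enyi~\cite{Renyi}, numbers are written as sums of powers of a real base $\beta>1$ with non-negative integer coefficients. Parry~\cite{Parry} showed that such a system is governed by its expansion of $1$, and that the words $a_1a_2\cdots$ arising as expansions of $1$ can be recognized by comparing them lexicographically with their suffixes. The base is recovered from the word by solving $\sum_{j\ge1}a_j\beta^{-j}=1$, a monotone equation in one unknown.

Cantor real bases, introduced by Caalim and Demegillo~\cite{CD} and by Charlier and Cisternino~\cite{CC}, allow the base to change from one position to the next. When it changes with period $p$, the base is called alternate. There are then $p$ expansions of $1$, one for each shift of the base. To recover the base from $p$ candidate words, one has to solve $p$ coupled non-linear equations in $p$ unknowns. Does this system have a solution, and can it have several?

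Charlier, Kreczman, Mas\'akov\'a and Pelantov\'a~\cite[Theorem~19]{CKMP} proved that the base exists whenever the words obey the analogue of Parry's conditions. They treat ultimately periodic words by a theorem of Furstenberg on products of matrices, and reach arbitrary words by approximation. Their theorem also asserts uniqueness in two cases. For ultimately periodic words, this comes from the Perron--Frobenius argument of~\cite{CCMP}. For words whose first digits are all at least $2$, it comes from diagonal dominance. \v{S}\v{t}ov\'{\i}\v{c}ek and Pelantov\'a~\cite{SP} removed these restrictions. They show that matrices with strictly cyclically monotone rows have positive determinant, apply this to the Jacobian matrix of the system, and conclude by either the Gale--Nikaido univalence theorem or McLeod's mean value theorem. They also give a second proof of existence, which rests on two theorems from topology.

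The purpose of this article is to give an elementary proof of the whole result, including unrestricted uniqueness. It is stated as Theorem~\ref{thm:main}, and the proof has three independent steps. An induction shows that representations of $1$ obeying the Parry conditions are greedy or quasi-greedy (Section~\ref{sec:Parry}). A term by term comparison of two series shows that the system has at most one solution (Section~\ref{sec:uniqueness}). To find a solution, we relax the equations to inequalities and minimize the product of the $p$ unknowns (Section~\ref{sec:existence}). Beyond basic facts on series, the only theorem used is that a continuous function on a non-empty compact set has a minimum. In Section~\ref{sec:comments}, we add an example showing that uniqueness fails for non-periodic bases.

Each step has a classical model. The first is a shortened form of Parry's argument, as adapted in~\cite[Section~5]{CC} and~\cite[Proposition~5]{CKMP}. The second is a discrete maximum principle, with a starting index chosen as in the cycle lemma of Dvoretzky and Motzkin~\cite{DM}. The third imitates Wielandt's extremal proof of the Perron--Frobenius theorem~\cite{Wielandt}. Our contribution is to apply these last two ideas directly to the elements of the base.

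\section{Preliminaries}
\label{sec:prelim}

We follow the conventions of~\cite[Section~2]{CKMP}, omitting the radix point. By a \emph{word} we mean an infinite sequence $\mathbf{u}=u_1u_2\cdots$ of non-negative integers, and we write $\sigma^j(\mathbf{u})=u_{j+1}u_{j+2}\cdots$.

A \emph{Cantor real base} is a sequence $B=(\beta_n)_{n\in\Z}$ in $(1,+\infty)$ for which both $\prod_{n\ge1}\beta_n$ and $\prod_{n\ge1}\beta_{-n}$ diverge. Its shifts are $S^n(B)=(\beta_{m+n})_{m\in\Z}$, and the value of a word in the base $S^n(B)$ is
\[
    \val_{S^n(B)}(\mathbf{u})=\sum_{j=1}^{+\infty}\frac{u_j}{\beta_{n-1}\cdots\beta_{n-j}}\in[0,+\infty].
\]
Among the words of value $1$ in this base, the lexicographically greatest is the \emph{greedy expansion} $\mathbf{t}_n$, and the lexicographically greatest one not ending in $0^\omega$ is the \emph{quasi-greedy expansion} $\mathbf{d}_n$.

\begin{definition}
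A family of words $\mathbf{a}_n=a_{n,1}a_{n,2}\cdots$, $n\in\Z$, satisfies the \emph{Parry conditions} if
\[
    \sigma^j(\mathbf{a}_n)\le_{\lex}\mathbf{a}_{n-j}\quad\text{for all }n\in\Z\text{ and }j\ge1,
\]
with strict inequality whenever $\mathbf{a}_n$ ends in $0^\omega$.
\end{definition}

Fix an integer $p\ge1$. The base $B$ is an \emph{alternate base of length $p$} if $S^p(B)=B$; here $p$ need not be the least period. We identify $p$-periodic sequences with $p$-tuples, so that these bases form the set $(1,+\infty)^p$. In the same way, a list of words $\mathbf{a}_0,\ldots,\mathbf{a}_{p-1}$ is always extended by $\mathbf{a}_{n+p}=\mathbf{a}_n$. Given such a list, we set
\[
    V_n(B)=\sum_{j=1}^{+\infty}\frac{a_{n,j}}{\beta_{n-1}\cdots\beta_{n-j}}\in[0,+\infty]
    \quad\text{for }B\in[1,+\infty)^p.
\]
This depends only on $n$ modulo $p$. The system to be solved in $(1,+\infty)^p$ is
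\begin{equation}
\label{eq:system}
    V_0(B)=\cdots=V_{p-1}(B)=1.
\end{equation}

\section{Representations of 1 obeying the Parry conditions are greedy or quasi-greedy}
\label{sec:Parry}

In this section, $B$ is any Cantor real base, we write $\val_n$ for $\val_{S^n(B)}$, and $(\mathbf{a}_n)_{n\in\Z}$ is a family of words with $\val_n(\mathbf{a}_n)=1$ for all $n$.

\begin{lemma}
\label{lem:order}
Let $n\in\Z$ and let $\mathbf{u}$ be a word ending in $0^\omega$ such that $\sigma^j(\mathbf{u})<_{\lex}\mathbf{a}_{n-j}$ for all $j\ge1$. Then $\val_n(\mathbf{u})<\val_n(\mathbf{v})$ for every word $\mathbf{v}>_{\lex}\mathbf{u}$.
\end{lemma}

\begin{proof}
We use induction on the position of the last non-zero digit of $\mathbf{u}$, for all $n$ at once, the case $\mathbf{u}=0^\omega$ being clear. Let $k$ be the first position where $\mathbf{u}$ and $\mathbf{v}$ differ, so that $u_k+1\le v_k$. The induction hypothesis applies at the index $n-k$ to the words $\sigma^k(\mathbf{u})<_{\lex}\mathbf{a}_{n-k}$, and gives $\val_{n-k}(\sigma^k(\mathbf{u}))<1$. Hence
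\[
    \val_n(\mathbf{u})
    =\sum_{j=1}^{k-1}\frac{v_j}{\beta_{n-1}\cdots\beta_{n-j}}
     +\frac{u_k+\val_{n-k}(\sigma^k(\mathbf{u}))}{\beta_{n-1}\cdots\beta_{n-k}}
    <\sum_{j=1}^{k}\frac{v_j}{\beta_{n-1}\cdots\beta_{n-j}}
    \le\val_n(\mathbf{v}).\qedhere
\]
\end{proof}

\begin{proposition}
\label{pro:Parry}
If $(\mathbf{a}_n)_{n\in\Z}$ satisfies the Parry conditions, then $\mathbf{a}_n=\mathbf{t}_n$ when $\mathbf{a}_n$ ends in $0^\omega$, and $\mathbf{a}_n=\mathbf{d}_n$ otherwise.
\end{proposition}

\begin{proof}
If $\mathbf{a}_n$ ends in $0^\omega$, then Lemma~\ref{lem:order} with $\mathbf{u}=\mathbf{a}_n$ gives $\val_n(\mathbf{v})>1$ for every $\mathbf{v}>_{\lex}\mathbf{a}_n$. Thus $\mathbf{a}_n=\mathbf{t}_n$.

Otherwise, let $\mathbf{v}>_{\lex}\mathbf{a}_n$ be a word not ending in $0^\omega$, and choose $k$ so that $\mathbf{v}'=v_1\cdots v_k0^\omega$ is still greater than $\mathbf{a}_n$. Every truncation $\mathbf{u}=a_{n,1}\cdots a_{n,\ell}0^\omega$ satisfies $\mathbf{u}<_{\lex}\mathbf{v}'$ and $\sigma^j(\mathbf{u})<_{\lex}\sigma^j(\mathbf{a}_n)\le_{\lex}\mathbf{a}_{n-j}$ for all $j\ge1$, so $\val_n(\mathbf{u})<\val_n(\mathbf{v}')$ by Lemma~\ref{lem:order}. As $\ell\to+\infty$, we get $1\le\val_n(\mathbf{v}')<\val_n(\mathbf{v})$. Thus $\mathbf{a}_n=\mathbf{d}_n$.
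\end{proof}

\section{Uniqueness of the alternate base by a maximum principle}
\label{sec:uniqueness}

For uniqueness, the only assumption needed concerns the first digits.

\begin{proposition}
\label{pro:uniqueness}
Let $\mathbf{a}_0,\ldots,\mathbf{a}_{p-1}$ be words with non-zero first digits. Then at most one alternate base of length $p$ satisfies~\eqref{eq:system}.
\end{proposition}

\begin{proof}
Let $B=(\beta_n)_{n\in\Z}$ and $\Gamma=(\gamma_n)_{n\in\Z}$ be two solutions, named so that $\beta_0\cdots\beta_{p-1}\le\gamma_0\cdots\gamma_{p-1}$. The quotients
\[
    q_m=\frac{\beta_{-1}\cdots\beta_{-m}}{\gamma_{-1}\cdots\gamma_{-m}},\qquad m\ge1,
\]
satisfy $q_{m+p}\le q_m$, so they attain a maximum. Let $m$ be any index where they do. In the identity
\[
    0=V_{-m}(B)-V_{-m}(\Gamma)
    =\sum_{j=1}^{+\infty}\frac{a_{-m,j}}{\beta_{-m-1}\cdots\beta_{-m-j}}\left(1-\frac{q_{m+j}}{q_m}\right),
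\]
all terms are non-negative, hence zero. Since $a_{-m,1}\ne0$, we get $q_{m+1}=q_m$, so the maximum is attained at $m+1$ too. By induction, $q_m=q_{m+1}=q_{m+2}=\cdots$. This means that $\beta_n=\gamma_n$ for all $n<-m$, and $B=\Gamma$ by periodicity.
\end{proof}

\section{Existence of the alternate base by minimization}
\label{sec:existence}

We now consider the inequalities $V_n(B)\le1$. The point is that if the $i$-th one is strict, then the next one can be made strict as well, without changing the product of the elements of the base.

\begin{proposition}
\label{pro:existence}
Let $\mathbf{a}_0,\ldots,\mathbf{a}_{p-1}$ be words with bounded digits, all lexicographically greater than $10^\omega$. Then some alternate base of length $p$ satisfies~\eqref{eq:system}.
\end{proposition}

\begin{proof}
Let $H$ bound the digits. The series $V_n$ converge uniformly on $[c,+\infty)^p$ for each $c>1$, so they are continuous on $(1,+\infty)^p$. Consider
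\[
    K=\{B\in[1,+\infty)^p : V_n(B)\le1\text{ for all }n\}.
\]
This set contains $(H+1,\ldots,H+1)$. It is closed, because $V_n(B)\le1$ means that every partial sum is at most $1$. It lies in $(1,+\infty)^p$, because $\mathbf{a}_n>_{\lex}10^\omega$ gives $V_n(B)>1/\beta_{n-1}$. The product $\delta(B)=\beta_0\cdots\beta_{p-1}$ bounds every coordinate of $B$, so by compactness it attains a minimum on $K$. Among the minimizers, choose $B$ for which
\[
    I(B)=\{n\in\Z/p\Z : V_n(B)<1\}
\]
has the most elements. We have to show that $I(B)$ is empty.

Suppose it is not. We cannot have $I(B)=\Z/p\Z$, since then a small decrease of $\beta_0$ would lower $\delta$ without leaving $K$. So there is $i\in I(B)$ with $i+1\notin I(B)$; in particular $p\ge2$. Define $B'$ by replacing
\[
    \beta_i\ \text{ with }\ t\beta_i
    \qquad\text{and}\qquad
    \beta_{i-1}\ \text{ with }\ \beta_{i-1}/t
\]
in every period, where $t>1$ is so close to $1$ that $B'\in(1,+\infty)^p$ and $V_i(B')<1$. Then $\delta(B')=\delta(B)$.

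Let $n\not\equiv i\pmod p$. In a product $\beta_{n-1}\beta_{n-2}\cdots\beta_{n-j}$, every factor that gets divided by $t$ is immediately preceded by one that gets multiplied by $t$. So no denominator of $V_n$ decreases, and $V_n(B')\le V_n(B)$. For $n=i+1$ this inequality is strict, since the first term $a_{i+1,1}/\beta_i>0$ gets divided by $t$. Therefore $B'$ is a minimizer of $\delta$ on $K$ with $I(B')\supseteq I(B)\cup\{i+1\}$, contrary to the choice of $B$.
\end{proof}

The three propositions combine into the main result. It contains~\cite[Theorem~19]{CKMP}, with both of its uniqueness clauses, and the uniqueness theorem of~\cite{SP}.

\begin{theorem}
\label{thm:main}
Let $p\ge1$ and let $\mathbf{a}_0,\ldots,\mathbf{a}_{p-1}$ be words that are lexicographically greater than $10^\omega$ and satisfy the Parry conditions. Then there is exactly one alternate base of length $p$ such that, for every $i\in\{0,\ldots,p-1\}$,
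\[
    \mathbf{a}_i=
    \begin{cases}
        \mathbf{t}_i, & \text{if }\mathbf{a}_i\text{ ends in }0^\omega;\\
        \mathbf{d}_i, & \text{otherwise}.
    \end{cases}
\]
\end{theorem}

\begin{proof}
The Parry conditions give $a_{n,j+1}\le a_{n-j,1}$, so all digits are at most $\max_i a_{i,1}$. Proposition~\ref{pro:existence} provides an alternate base satisfying~\eqref{eq:system}, and it has the required expansions of $1$ by Proposition~\ref{pro:Parry}. Any alternate base of length $p$ with these expansions satisfies~\eqref{eq:system}, so there is only one by Proposition~\ref{pro:uniqueness}.
\end{proof}

\section{Comments}
\label{sec:comments}

\begin{enumerate}

\item The proof of Proposition~\ref{pro:uniqueness} works for non-negative real digits with $a_{n,1}>0$, and only uses that $V_n(B)=V_n(\Gamma)<+\infty$ for all $n$. For bounded digits, it therefore shows that $(V_0,\ldots,V_{p-1})$ is injective on $(1,+\infty)^p$. This is the injectivity theorem from which uniqueness is deduced in~\cite{SP}.

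\item If we write $\beta_n=w_{n+1}/w_n$ with $w_n>0$, the equations $\val_{S^n(B)}(\mathbf{a}_n)=1$ become linear:
\begin{equation}
\label{eq:linear}
    w_n=\sum_{j=1}^{+\infty}a_{n,j}w_{n-j}.
\end{equation}
This explains why ideas from the theory of non-negative matrices apply to words that are not ultimately periodic.

\item Uniqueness for non-periodic bases is left open in~\cite{CKMP,SP}. The following example shows that it fails. For $n>-4$, let $\mathbf{a}_n=20^\omega$. For $k\ge2$ and $-2^{k+1}<n\le-2^k$, let $\mathbf{a}_n$ have the digit $1$ in positions $1$ and $n+2^{k+2}$, and $0$ elsewhere. The Parry conditions hold, since $\sigma^j(\mathbf{a}_n)\le_{\lex}10^\omega<_{\lex}\mathbf{a}_{n-j}$ for $j\ge1$.

Take any $r_2\in[2,3]$ and set $r_{k+1}=2^k/(r_k-1)$ for $k\ge2$. By induction all $r_k$ are at least $2$, because $r_3\ge2$ and $r_{k+2}>2^{k+1}/r_{k+1}=2(r_k-1)$. The numbers defined by $x_2=1$ and $x_{k+1}=x_k/r_k$ thus decrease to $0$, and they satisfy $x_k-x_{k+1}=2^kx_{k+2}$. Put $w_{-2^k}=x_k$, interpolate linearly between these indices, and put $w_n=2w_{n-1}$ for $n>-4$. For $-2^{k+1}<n\le-2^k$ we then have $w_n-w_{n-1}=x_{k+2}=w_{-2^{k+2}}$, so~\eqref{eq:linear} holds for all $n\in\Z$. The quotients $\beta_n=w_{n+1}/w_n$ form a Cantor real base, and $\mathbf{t}_n=\mathbf{a}_n$ for all $n$ by Proposition~\ref{pro:Parry}. Since $\beta_{-5}\beta_{-6}\beta_{-7}\beta_{-8}=r_2$, uncountably many bases share these greedy expansions of $1$.

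\end{enumerate}

\end{document}
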